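\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ct}{{\mathcal T}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Strong approximation of Galton-Watson trees by L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every critical or sub-critical Galton-Watson tree with exponential
edge lengths is the image of an explicit L\'evy forest under a
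height-preserving map whose additive distortion has exponential tails. No
further moment or regularity condition is needed, and the bound depends only on
the probability of having no child. We then consider critical trees with unit
edges and regularly varying offspring probabilities of index $-1-\alpha$,
$\alpha\in(1,2)$. Conditioned to reach height $h$, they are at
Gromov-Hausdorff distance of order $\log h$ from the corresponding L\'evy tree.
For power laws we obtain the exact rate of convergence to the stable tree,
which changes at $\alpha=3/2$.
\end{abstract}
\maketitle

\section{Introduction}

L\'evy trees, constructed by Le Gall and Le Jan \cite{LL} and by Duquesne and
Le Gall \cite{DL02,DL05}, are the family trees of continuous state branching
processes. They are indexed by a branching mechanism, which in the
(sub)critical case can be written:
\[
\psi(\lambda)=a\lambda+\beta\lambda^2+\int_{(0,\infty)}
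(e^{-\lambda r}-1+\lambda r)\,\Pi(dr).
\]
Much of their theory is modelled on that of Galton-Watson trees. For instance,
the pruning of \cite{ADV} and the tree-valued process of \cite{AD12} are
continuous versions of constructions of Aldous and Pitman \cite{AP}. Abraham,
Delmas and Hoscheit \cite{ADH} showed how to rebuild a L\'evy tree from a pruned
one, by grafting successive generations of trees at Poisson points of the mass
measure. We use a grafting of this kind to address a basic question: how far is
a given Galton-Watson tree from a L\'evy tree?

Two kinds of answers are classical. The first consists of limit theorems, due to
Aldous \cite{Al} for finite variance and to Duquesne and Le Gall
\cite{Du,DL02,DL05} in general, see \cite{DW26,GH} for recent developments.
Their usual proofs compare the height process with a random walk. Even with
exponential moments, this comparison makes an error of about the square root of
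the height, see Marckert and Mokkadem \cite{MM}. This is far from the
logarithmic error of Koml\'os, Major and Tusn\'ady \cite{KMT} for random walks.
(Their theorem has an analogue for walks indexed by a tree \cite{BHJ}, in which
the tree is kept fixed.) For infinite variance we know of no sharp rate.

The second answer is that a L\'evy tree contains Galton-Watson trees with
exponential edge lengths, obtained by sampling leaves or by erasing the ends of
the branches. This goes back to Neveu and Pitman \cite{NP} in the Brownian case,
and the general theory of \cite{DL02,DW07,DW19} is the closest earlier work to
ours. Only special offspring distributions arise in this way: they are either
binary or charge every integer $k\ge2$. For example, no ternary tree is
obtained.

Our first result is that \emph{all} (sub)critical offspring distributions arise
if sub-trees are replaced by quotients. To a distribution $\mu$ with generating
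function $f$ we associate:
\begin{equation}\label{eq:psimu}
\psi_\mu(\lambda)=(1+\lambda)^2
\left(f\Big(\frac1{1+\lambda}\Big)-\frac1{1+\lambda}\right).
\end{equation}
This is always a branching mechanism. Theorem \ref{theo:quot} gives a
height-preserving map $\pi$ from the $\psi_\mu$-L\'evy forest with exponential
initial mass onto the $\mu$-Galton-Watson tree with exponential edge lengths,
such that:
\[
d(x,x')-2\Delta\le d(\pi(x),\pi(x'))\le d(x,x'),
\qquad \P(\Delta>t)\le 4e^{-\mu(0)t/9}.
\]
Thus a forest of $n$ such trees is within $O(\log n)$ of a L\'evy forest,
whatever the tail of $\mu$ and whether or not a scaling limit exists.

We then turn to the usual Galton-Watson trees, with unit edges. Giving
exponential lengths to the edges of a tree of height $h$ moves its points by
about $\sqrt h$. We show that this loss can be avoided by letting the shape of
the tree change as well. Let $T_h$ be the tree conditioned to reach height $h$,
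and let $\cw$ denote the smallest expected Gromov-Hausdorff distance over all
couplings. If $\mu$ is critical and $\mu(k)\sim L(k)k^{-1-\alpha}$, with
$\alpha\in(1,2)$ and $L$ slowly varying, then $T_h$ is at $\cw$-distance of order
$\log h$ from the $\psi_\mu$-L\'evy tree conditioned on the same event, see
Theorem \ref{theo:RV}. If $\mu(k)=Ak^{-1-\alpha}+O(k^{-2-\alpha})$, so that
$f(1-w)=1-w+cw^\alpha+\kappa w^2+o(w^2)$, Theorem \ref{theo:stable} gives the
exact rate in the convergence to the conditioned stable tree $\ct_1$ proved in
\cite{DL05}. For $\alpha\ne3/2$ it reads:
\[
\cw(h^{-1}T_h,\ct_1)\asymp
\begin{cases}
h^{-1}\log h&\text{if $\alpha<3/2$ or $\kappa=0$,}\\
h^{-(2-\alpha)/(\alpha-1)}&\text{if $\alpha>3/2$ and $\kappa\neq0$.}
\end{cases}
\]

Let us say where the ideas come from. A Brownian path observed at Poisson times
defines a binary Galton-Watson tree, whose leaves are the Poisson points and
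whose branching points are the minima between them, see Hobson \cite{Ho} and
Pitman and Winkel \cite{PW}. We use the maxima instead, so that the Poisson
points become the \emph{branching points}. Grafting on the mass measure of the
Brownian tree then amounts to raising degrees in the discrete tree. For binary
branching, the related intertwining of population sizes by Gamma kernels appears
in Miclo and Patie \cite{MP}. For unit edges we use the decomposition along the
highest branch \cite{AD09,GK}, with heights encoded by uniform variables as in
Kurtz and Rodrigues \cite{KR}. Each discrete edge is matched with a segment
whose length is adjusted so as to absorb the error made so far.

Our bounds concern the metric and not the mass measure. For unit edges, we do
not treat the conditioning on the number of vertices.

Section \ref{sec:rappel} collects the notation and the two known results on
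L\'evy trees that we need. The quotient map is built in Section \ref{sec:quot}.
Section \ref{sec:unit} compares unit and exponential edge lengths, and the rates
of convergence are deduced in Section \ref{sec:appli}.

\section{L\'evy trees and Galton-Watson trees}\label{sec:rappel}

\subsection{Real trees}

All real trees are compact and rooted. We write $H(T)$ for the height of $T$ and
$x\wedge x'$ for the \emph{height} of the most recent common ancestor of $x$ and
$x'$, so that $d(x,x')=x\wedge x+x'\wedge x'-2\,(x\wedge x')$. In the tree coded
by a continuous function $g\ge0$, we have $s\wedge t=\min_{[s,t]}g$.

The distance $\dgh(T,T')$ is half the infimum of the distortions of the
correspondences which contain the pair of roots. It satisfies:
\begin{equation}\label{eq:H}
\tfrac12|H(T)-H(T')|\le\dgh(T,T')\le\max(H(T),H(T')).
\end{equation}
For random trees, $\cw(T,T')$ is the infimum of $\E[\dgh(T,T')]$ over all
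couplings. It satisfies the triangle inequality.

\subsection{Galton-Watson trees}

Let $q=(q_k,\,k\ne1)$ be summable non-negative rates. In the \emph{Galton-Watson
tree with rates $q$}, each individual is replaced by $k$ children at rate $q_k$,
and edge lengths are lifetimes. We set:
\[
F(s)=\sum_{k\ne1}q_ks^k,\qquad \phi(w)=F(1-w)-F(1)(1-w),\quad w\in[0,1].
\]
The tree is critical if $\phi'(0)=0$. The probability $\tilde v(t)$ that its
height exceeds $t$ solves $\tilde v'=-\phi(\tilde v)$ with $\tilde v(0)=1$.

Let $\mu$ be an offspring distribution with generating function $f$. We always
assume that its mean is at most $1$ and that $\mu(0)+\mu(1)<1$. Giving
independent standard exponential lifetimes to the individuals of a
$\mu$-Galton-Watson tree produces the tree with rates $q_k=\mu(k)$, $k\ne1$.

\subsection{L\'evy trees}

Let $\psi$ be (sub)critical with $\int^\infty d\lambda/\psi(\lambda)<\infty$. We
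write $\N^\psi$ for the excursion measure of the L\'evy tree, $\bm$ for its mass
measure and $b(h)=\N^\psi[H>h]$. The forest with initial mass $r$, with law
$\P_r^\psi$, is obtained by gluing at their roots the atoms of a Poisson measure
with intensity $r\N^\psi$. We set:
\[
\bar\P^\psi=\int_0^\infty e^{-r}\,\P^\psi_r\,dr .
\]
If $\psi(\lambda)=a\lambda+\beta\lambda^2$, this forest is coded by
$(X-I)/\beta$ stopped when $I$ hits $-r$, where $X_t=\sqrt{2\beta}B_t-at$ and $I$
is the infimum process of $X$.

\subsection{Pruning and erasing}

The next statement is the special Markov property of \cite{ADV} when every node
is marked. Since $\Pi$ is finite, it also follows from the strong Markov
property of the underlying L\'evy process, applied at each jump and at the next
return to the level preceding the jump.

\begin{prop}[\cite{ADV}]\label{prop:SMP}
Let $\psi(\lambda)=\psi_0(\lambda)-\int(1-e^{-\lambda r})\Pi(dr)$ be
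(sub)critical, with $\psi_0(\lambda)=a\lambda+\beta\lambda^2$, $\beta>0$ and
$\Pi$ finite. Take a forest with law $\P_{r_0}^{\psi_0}$. For each atom
$(x,\ct')$ of a Poisson measure with intensity
$\bm(dx)\int\Pi(dr)\P_r^\psi(d\ct')$, graft $\ct'$ at $x$. The result has law
$\P^\psi_{r_0}$.
\end{prop}

\begin{prop}[\cite{DW19}]\label{prop:erase}
Under $\N^\psi[\,\cdot\,|H>h_0]$, the points having a descendant at distance
$h_0$ form a Galton-Watson tree whose rates are given by
$\phi(w)=\psi(b(h_0)w)/b(h_0)$.
\end{prop}

\section{The quotient map}\label{sec:quot}

\subsection{Galton-Watson trees as quotients of L\'evy forests}

Set $\beta=\mu(0)$ and $\eta=\sum_{k\ge2}\mu(k)$. As $\mu$ is (sub)critical, we
have:
\begin{equation}\label{eq:sub}
\beta\ge\sum_{k\ge2}(k-1)\mu(k)\ge\eta>0 .
\end{equation}
Expanding \eqref{eq:psimu} gives
$\psi_\mu(\lambda)=\psi_0(\lambda)-\int(1-e^{-\lambda r})\Pi(dr)$, with:
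\begin{equation}\label{eq:psi0}
\psi_0(\lambda)=(\beta-\eta)\lambda+\beta\lambda^2,\qquad
\Pi(dr)=\sum_{k\ge3}\mu(k)\frac{r^{k-3}e^{-r}}{(k-3)!}\,dr .
\end{equation}
So $\psi_\mu$ is a branching mechanism with a quadratic part, and
$\psi_\mu'(0)=1-f'(1)\geq0$.

\begin{theo}\label{theo:quot}
Let $\mu$ be any (sub)critical offspring distribution. One can construct a
forest $\ct$ with law $\bar\P^{\psi_\mu}$, a Galton-Watson tree $\tilde T$ with
rates $(\mu(k),k\ne1)$, a height-preserving surjection $\pi:\ct\to\tilde T$ and a
random variable $\Delta$ such that, for all $x,x'\in\ct$ and $t\ge0$:
\begin{equation}\label{eq:quot}
d(x,x')-2\Delta\le d(\pi(x),\pi(x'))\le d(x,x'),\qquad
\P(\Delta>t)\le4e^{-\mu(0)t/9}.
\end{equation}
In particular $H(\ct)=H(\tilde T)$ and $\dgh(\ct,\tilde T)\le\Delta$.
\end{theo}

The proof is given in Section \ref{sec:proof-quot}. If $\mu(1)=0$, which is only
a choice of time unit, then $\mu(0)\ge1/2$ and the bound does not depend on
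$\mu$. Integrating the tail of $\Delta$ gives the following Corollary.

\begin{cor}\label{cor:quot}
For every event $A$ with positive probability, we have:
\[
\E[\dgh(\ct,\tilde T)\,|\,A]\le\frac9{\mu(0)}\Big(1+\log\frac4{\P(A)}\Big).
\]
Moreover, $n$ independent copies of $\tilde T$ glued at their roots are at
$\cw$-distance at most $9(1+\log 4n)/\mu(0)$ from the $\psi_\mu$-L\'evy forest
whose initial mass has the Gamma distribution with shape $n$.
\end{cor}

\subsection{The quadratic case}

Let $X_t=\sqrt{2\beta}B_t-(\beta-\eta)t$ and $Y=X/\beta$. Let
$0=t_0<t_1<\cdots$ be the times of an independent Poisson process with rate
$\eta$, and let $K$ be the first $i$ such that $Y_{t_i}<0$. It is a.s. finite.

Let $\ct^0$ be the tree coded by $Y^+=\max(Y,0)$ on $[0,t_K]$. Its mass measure
$\bm$ is the image of the Lebesgue measure on $\{Y>0\}$. We call \emph{marks} the
points coded by $t_1,\dots,t_{K-1}$.

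Let $T^0$ be the binary tree with leaves $1,\dots,K$ such that leaf $i$ has
height $M_i=\max_{[t_{i-1},t_i]}Y$, and $i\wedge j=\min_{i\le k<j}Y_{t_k}$ for
$i<j$. For $t\in[t_{i-1},t_i]$, let $\pi^0(t)$ be the ancestor of leaf $i$ at
height $Y_t^+$. Finally, let $O_i$ be the oscillation of $Y$ on $[t_{i-1},t_i]$
and:
\[
\Delta^0=\min\Big(\max_{i\le K}O_i,\;H(T^0)\Big).
\]
We call $(\ct^0,T^0,\pi^0)$ a \emph{block}.

\begin{lem}\label{lem:block}
\begin{enumerate}
\item The forest $\ct^0$ has law $\bar\P^{\psi_0}$. Given $\ct^0$, the marks form
a Poisson process with intensity $\eta\bm$.
\item The tree $T^0$ is a Galton-Watson tree with rates $q_0=\beta$ and
$q_2=\eta$.
\item The map $\pi^0$ induces a height-preserving surjection from $\ct^0$ onto
$T^0$. It maps the marks bijectively onto the branching points, and
$0\le\pi^0(x)\wedge\pi^0(x')-x\wedge x'\le\Delta^0$.
\item We have $\P(O_1>t)\le2e^{-\eta t/2}$ and
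$\P(H(T^0)>t)\le e^{-(\beta-\eta)t}$.
\end{enumerate}
\end{lem}

\begin{proof}
The roots of $\psi_0(\lambda)=\eta$ are $-1$ and $\eta/\beta$. By the
Wiener-Hopf factorization, $\sup_{[0,t_1]}X$ and $\sup_{[0,t_1]}X-X_{t_1}$ are
thus independent and exponential with parameters $1$ and $\eta/\beta$. The second
variable has the same law as $-\inf_{[0,t_1]}X$.

(1) Index the excursions of $X$ by the local time
$X_t^+-\int_0^t\ind_{\{X_s>0\}}dX_s$. The positive excursions and the negative
ones, together with the Poisson times they contain, form two independent point
processes. By Tanaka's formula and Skorokhod's lemma, they are distributed as the
excursions of $X$ above its infimum and below its supremum, indexed by the
absolute value of this infimum and by this supremum. The probability that no
negative excursion contains a Poisson time before local time $r$ is therefore
$\P(\sup_{[0,t_1]}X>r)=e^{-r}$. So $\ct^0$ is coded by the positive excursions
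up to an independent standard exponential local time, which gives (1).

(2) The variables $M_i-Y_{t_{i-1}}$ and $M_i-Y_{t_i}$, $i\ge1$, are independent
and exponential with parameters $\beta$ and $\eta$. So $T^0$ is built by drawing
a branch of exponential length with parameter $\beta$, going down from its tip
towards the root until a clock with rate $\eta$ rings, starting a new branch
there, and so on until the root is reached. This is the depth-first construction
of the tree in which individuals die at rate $\beta$ and give birth at rate
$\eta$, see \cite{La}.

(3) For $1\le i<K$, both definitions of $\pi^0(t_i)$ give the most recent common
ancestor of the leaves $i$ and $i+1$. These are the $K-1$ branching points. For
$s\le t$, we have:
\[
\pi^0(s)\wedge\pi^0(t)=\min\big\{Y_r^+;\ r\in\{s,t\}\text{ or }r=t_k\in[s,t]\big\}.
\]
This is at least $\min_{[s,t]}Y^+$, so $\pi^0$ is well defined on $\ct^0$. Every
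interval $[t_{k-1},t_k]$ which meets $[s,t]$ contains one of the times $r$ above.
So the difference of the two minima is at most $\max_{i\le K} O_i$, and it is
clearly at most $H(T^0)$. The map is onto since $Y$ takes all the values in
$[Y_{t_{i-1}},M_i]$ on $[t_{i-1},t_i]$.

(4) The variable $O_1$ is the sum of two exponential variables with parameters
$\beta$ and $\eta\le\beta$. The mean number of points of $T^0$ at height $t$ is
$e^{-(\beta-\eta)t}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:quot}}\label{sec:proof-quot}

Start with one block. Give each mark $x$ an independent label $k\ge2$ with
probability $\mu(k)/\eta$, and take $k-2$ new independent blocks. Graft their
first components at $x$ and their second components at $\pi^0(x)$. Repeat this
with the new blocks. We call $\ct$ and $\tilde T$ the resulting trees, and we
define $\pi$ block by block.

In a Galton-Watson tree with rates $(\mu(k),k\neq1)$, keep only the first two
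children at each branching. This gives a binary tree with rates $\beta$ and
$\eta$. Each of its branching points carries, independently with probability
$\mu(k)/\eta$, $k-2$ independent copies of the whole tree. By (2) of Lemma
\ref{lem:block}, $\tilde T$ has the required law. In particular there are a.s.
finitely many blocks.

Gluing $k-2$ independent forests with law $\bar\P^{\psi_\mu}$ gives a forest
whose initial mass has the Gamma distribution with shape $k-2$. By
\eqref{eq:psi0}, Proposition \ref{prop:SMP} and (1) of Lemma \ref{lem:block},
grafting $k-2$ such forests at each mark of $\ct^0$ with label $k$ produces the
law $\bar\P^{\psi_\mu}$. Iterate this identity $n$ times. The result coincides
with $\ct$ when there are fewer than $n$ generations of blocks. Letting $n$ go to
infinity shows that $\ct$ has law $\bar\P^{\psi_\mu}$.

Each block is grafted at the same height in the two trees, so $\pi$ is a
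height-preserving surjection. For $x,x'\in\ct$, consider the last block common to
their ancestral lines. The difference $\pi(x)\wedge\pi(x')-x\wedge x'$ is
unchanged if $x$ and $x'$ are replaced by their last ancestors in this block. So
the first part of \eqref{eq:quot} holds with $\Delta$ the maximum of $\Delta^0$
over all the blocks.

Let $\Lambda$ be the number of leaves of $\tilde T$. List the blocks in
breadth-first order and complete the list with independent copies. We get an
i.i.d. sequence of blocks. Since $K$ is a stopping time, their successive
oscillations $O_1,\dots,O_K$ also form an i.i.d. sequence. On $\{\Lambda\le n\}$,
at most $n$ terms of each sequence are used. We apply the first bound in (4) of
Lemma \ref{lem:block} if $\eta\ge2\beta/3$, and the second one otherwise. For all
real $n\ge1$, we get:
\[
\P(\Delta>t,\ \Lambda\le n)\le2ne^{-\beta t/3}.
\]

For $z\in[0,1]$, the number $s=\E[z^\Lambda]$ satisfies
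$(\beta+\eta)s=\beta z+\sum_{k\ge2}\mu(k)s^k$. Using
$s-s^k\le(k-1)s(1-s)$ and \eqref{eq:sub}, we obtain:
\[
\beta(1-z)=\beta(1-s)-\sum_{k\ge2}\mu(k)(s-s^k)\ge\beta(1-s)^2 .
\]
With $z=1-1/n$, this gives $\P(\Lambda>n)\le(1-s)/(1-z^n)\le2n^{-1/2}$. The
choice $n=e^{2\beta t/9}$ ends the proof. \qed

\begin{rem}
Given $\ct$, the marks with label $2$ form a Poisson process with intensity
$\mu(2)\bm$. Hence conditioning $\tilde T$ on its number of binary branching
points biases the law of $\ct$ by a function of its total mass only.
\end{rem}

\section{Trees with unit edges}\label{sec:unit}

\subsection{The comparison theorem}

We compare a $\mu$-Galton-Watson tree $T$ with unit edges and a Galton-Watson
tree $\tilde T$ with rates $q$. The functions $F$ and $\phi$ are those of $q$.

\begin{hyp}
The rates $q$ are critical and $q_k\sim L(k)k^{-1-\alpha}$, with
$\alpha\in(1,2)$ and $L$ slowly varying.
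\end{hyp}

\begin{hyp}
The distribution $\mu$ is critical and, for some $\gamma\in(0,1]$, we have
uniformly in $i\ge2$ as $w\to0$:
\[
f^{(i)}(1-w)=F^{(i)}(1-w)\big(1+O(\phi'(w)^\gamma)\big).
\]
\end{hyp}

We set $\epsilon(x)=\int_0^x(1+t)^{-\gamma}dt$. This is $\log(1+x)$ if $\gamma=1$
and is of order $x^{1-\gamma}$ otherwise. Let $T_h$ be $T$ conditioned on
$H(T)\ge h$, for an integer $h$, and let $\tilde T_t$ be $\tilde T$ conditioned
on $H(\tilde T)>t$. From now on, constants may depend on $\mu$ and $q$.

\begin{theo}\label{theo:comp}
Under Assumptions 1 and 2, for every fixed $h_0\ge0$, we have
$\cw(T_h,\tilde T_{h-h_0})=O(\epsilon(h))$ as $h\to\infty$.
\end{theo}

The proof is completed in Section \ref{sec:proof-comp}.

\subsection{Regular variation}

\begin{lem}\label{lem:RV}
Under Assumption 1, we have uniformly in $i\ge2$ as $w\to0$:
\begin{gather}
F^{(i)}(1-w)\sim\Gamma(i-\alpha)\,w^{\alpha-i}L(i/w),\label{eq:Fi}\\
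w\frac{d}{dw}\log\frac{F^{(i+1)}(1-w)}{F^{(i)}(1-w)}\longrightarrow-1.
\label{eq:dFi}
\end{gather}
\end{lem}

\begin{proof}
Write $q_k=\ell(k)\Gamma(k-\alpha)/k!$ for $k\ge2$, so that $\ell(k)\sim L(k)$.
Let $J$ be a Poisson variable with random mean $\xi(1-w)/w$, where $\xi$ has the
Gamma distribution with shape $i-\alpha$. Then $J$ is negative binomial and:
\[
F^{(i)}(1-w)=\Gamma(i-\alpha)\,w^{\alpha-i}\,\E[\ell(i+J)].
\]
Take $w\le1/2$ and set $V=w(i+J)/i$ and $R=\ell(i+J)/L(i/w)$. Fix
$p\in(0,2-\alpha)$. We have $\E[V]\le2$. A Poisson variable $P$ with mean $m$
satisfies $\E[(1+P)^{-p}]\le m^{-p}$, so that
$\E[V^{-p}]\le(2i)^p\E[\xi^{-p}]\le C$. Potter's bounds \cite{BGT} give
$R^4\le C(V^p+V^{-p})$, and the uniform convergence theorem gives $R\to1$ in
probability. Hence $R\to1$ in $L^2$, uniformly in $i$. This proves \eqref{eq:Fi}.

Let $\E^*$ and $\Var^*$ refer to the law of $J$ biased by $R$. As
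$i-\alpha\ge2-\alpha$, the kurtosis of $J$ and the ratio $\Var(J)/\E[J]^2$ are
bounded. By the Cauchy-Schwarz inequality, $\E^*[J]\sim\E[J]$ and
$\Var^*(J)\sim\Var(J)=\E[J]/w$. The ratio in \eqref{eq:dFi} equals
$\E^*[J]/(1-w)$, and $\frac d{dw}\E^*[J]=-\Var^*(J)/(1-w)$. This gives
\eqref{eq:dFi}.
\end{proof}

Since $\phi''(w)=F''(1-w)$, we deduce from \eqref{eq:Fi} and Karamata's theorem
that:
\begin{equation}\label{eq:kar}
\frac{w\phi'}{\phi}\to\alpha,\quad\frac{w\phi''}{\phi'}\to\alpha-1,\quad
\frac{w\phi'''}{\phi''}\to\alpha-2,\quad
t(w):=\int_w^1\frac{du}{\phi(u)}\sim\frac{\alpha}{(\alpha-1)\phi'(w)}.
\end{equation}
Notice that $w\mapsto t(w)$ is the inverse of $\tilde v$. We shall use the
coordinates:
\[
y=\log\phi'(w)\quad\text{and}\quad z=e^{-y}.
\]
We define the following functions of $y$:
\[
A_0(y)=\frac{\phi\phi''}{\phi'^2}(w),\qquad
A_i(y)=\frac{F^{(i+1)}(1-w)}{F^{(i)}(1-w)}\,\frac{\phi'(w)}{\phi''(w)},\quad i\ge2.
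\]
By \eqref{eq:dFi} and \eqref{eq:kar}, we have as $y\to-\infty$:
\begin{equation}\label{eq:A}
A_0(y)\to\frac{\alpha-1}\alpha\quad\text{and}\quad
\sup_{i\ne1}|(\log A_i)'(y)|\to0 .
\end{equation}

Let $G(w)=1-f(1-w)$. Integrating Assumption 2 with $i=2$ gives:
\begin{equation}\label{eq:r}
f'(1-w)=1+O(e^y),\qquad r(w):=\frac{w-G(w)}{\phi(w)}=1+O(e^{\gamma y}).
\end{equation}
The numbers $v_k=\P(H(T)\ge k)$ satisfy $v_0=1$ and $v_{k+1}=G(v_k)$. We set
$S(k)=t(v_k)-k$. Expanding $\int_{v_{k+1}}^{v_k}du/\phi(u)$, we get:
\begin{equation}\label{eq:S}
S(k+1)-S(k)=r(v_k)-1+\big(\tfrac12+o(1)\big)\phi'(v_k).
\end{equation}
This gives successively:
\begin{equation}\label{eq:vk}
t(v_k)\sim k,\qquad\phi'(v_k)\sim\frac{\alpha}{(\alpha-1)k},\qquad
S(k)=O(\epsilon(k)).
\end{equation}

\subsection{Levels}

We give a \emph{level} to each vertex of $T$. The leaves receive independent
uniform levels in $(G(1),1)$. Any other vertex has level $G(w_1)$, where $w_1$ is
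the smallest level of its children. A vertex has its level in $(v_{k+1},v_k)$
exactly when the sub-tree above it has height $k$. If the level of the root is at
most $w$ with probability $w$, then it is at most $G(w)$ with probability
$1-f(1-w)=G(w)$. By induction on $k$, it is thus uniform on $(0,1)$.

Given that the root has level $w_0<G(1)$, its \emph{first} child has level
$w_1=G^{-1}(w_0)$. The other children are called \emph{light}. There are $j$ of
them with probability proportional to $(j+1)\mu(j+1)(1-w_1)^j$, and their levels
are independent and uniform on $(w_1,1)$. Given these levels, the sub-trees are
independent copies of $T$ conditioned on their levels. We rank the children by
increasing level.

The level of $\tilde T$ is $\tilde v(H(\tilde T))$, which is also uniform.
Condition it to be $\tilde w_0$ and follow the path to the highest leaf. The
sub-tree above height $t$ on this path has level $\tilde w(t)$, where
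$\tilde w'=\phi(\tilde w)$ and $\tilde w(0)=\tilde w_0$. By the branching
property, branchings with $j$ additional sub-trees occur at rate
$(j+1)q_{j+1}(1-\tilde w(t))^j$, and these sub-trees have independent uniform
levels in $(\tilde w(t),1)$.

Let $\tau\in[1/e,e]$, with $\tilde w_0$ small, and remove the initial segment of
length $\tau$ of this path. We call \emph{pieces} the remaining sub-trees. Given
their levels and positions, they are independent copies of $\tilde T$ conditioned
on their levels. The first piece contains the highest leaf and has level
$\tilde w_1=\tilde w(\tau)$. For another piece, attached at height $t$ and with
level $w'$, we define its \emph{shifted level} $w$ by:
\[
1-w'=\rho_t(1-w),\qquad\rho_t=\frac{1-\tilde w(t)}{1-\tilde w_1}.
\]
Given their number, the shifted levels are independent and uniform on
$(\tilde w_1,1)$. We use them to rank the pieces. As
$\rho_t-1=O(\phi(\tilde w_1))$, we have:
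\begin{equation}\label{eq:shift}
0\le w-w'\le C\tilde w_1\phi'(\tilde w_1).
\end{equation}

By \eqref{eq:kar} and \eqref{eq:vk}, a tree of either kind whose level has
coordinate $z$ has height at most $C(1+z)$.

Consider a random number $\nu$ of independent uniform points in $(w_1,1)$, and
set $g(s)=\E[(s/(1-w_1))^\nu]$. The number of points below $w$ is a pure birth
process in $w$, which jumps from $m$ to $m+1$ at rate
$g^{(m+1)}(1-w)/g^{(m)}(1-w)$. We apply this to the levels of the children and to
the shifted levels of the pieces, and we count the first child and the first
piece as well. In the coordinate $y$ we get two birth processes started from $1$.
We denote by $a_i(y)$ and $\tilde a_i(y)$ their rates in state $i$.

\begin{lem}\label{lem:rates}
As $y\to-\infty$, we have uniformly in $i\ge2$, in $\tau\in[1/e,e]$ and in the
starting points of the two processes:
\begin{align*}
a_1(y)&=e^y\,(1+O(e^{\gamma y})),& a_i(y)&=A_i(y)(1+O(e^{\gamma y})),\\
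\tilde a_1(y)&=\tau e^y\,(1+O(e^{y})),&\tilde a_i(y)&=A_i(y)(1+O(e^{y})).
\end{align*}
\end{lem}

\begin{proof}
For the children, $g$ is proportional to $f'$. Since $dy=(\phi''/\phi')dw$, the
first line follows from Assumption 2 and \eqref{eq:r}.

For the pieces, $g$ is proportional to $e^{B}$, where
$B(s)=\int_0^\tau F'(\rho_ts)\,dt$. Set $w'_t=1-\rho_t(1-w)$. We have
$\rho_t=1+O(e^y)$, and $w_t'=w(1+O(e^y))$ by \eqref{eq:shift}. Thus
$B'(1-w)=\tau\phi''(w)(1+O(e^y))$, which gives $\tilde a_1$.

For $m\ge1$, let $d_m=B^{(m)}(1-w)/m!$. By \eqref{eq:Fi}, $d_m$ is within
constant factors of $e^yp_mu_m$, where:
\[
p_m=m^{-\alpha}\frac{L(m/w)}{L(1/w)}\quad\text{and}\quad
u_m=\frac1\tau\int_0^\tau(\rho_t/w'_t)^m\,dt .
\]
Potter's bounds give $\sum_mp_m\le C$ and $p_{m-j}\le Cp_m$ for $j\le m/2$, hence
$p*p\le Cp$. Jensen's inequality gives $u_ju_{m-j}\le u_m$. Therefore
$d*d\le Ce^yd$, and:
\[
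\frac{g^{(m)}(1-w)}{m!\,g(1-w)}=\sum_{n\ge1}\frac{(d^{*n})_m}{n!}
=d_m(1+O(e^y)).
\]
Up to a factor $1+O(e^y)$, the rate in state $i=m+1$ in the coordinate $w$ is
thus $(B^{(m+1)}/B^{(m)})(1-w)$. This is a weighted average over $t$ of
$\rho_t(F^{(i+1)}/F^{(i)})(1-w'_t)$. By \eqref{eq:dFi}, each of these numbers
equals $(F^{(i+1)}/F^{(i)})(1-w)\,(1+O(e^y))$.
\end{proof}

\subsection{An explicit coupling}

Set $\theta=\gamma/2$ and fix a negative number $y_*$ with $|y_*|$ large. Suppose
that a vertex $v$ of $T$, whose level has coordinate $y_v$, is paired with a
sub-tree of $\tilde T$, whose level has coordinate $y_v+\delta_v$. We say that $v$
is \emph{active} if $y_v\le y_*$ and $|\delta_v|\le1$. In this case we proceed as
follows.
\begin{itemize}
\item We remove from the sub-tree a segment of length $\tau_v=e^{-\delta_v}$.
\item We generate the two birth processes from the same standard exponential
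variables $(E_i,i\ge1)$. Each process leaves state $i$ when its rate, integrated
since it entered this state, reaches $E_i$. The positions of the pieces are then
drawn from their conditional law.
\item We pair the $i$-th child with the $i$-th piece, whenever both exist.
\end{itemize}
We iterate, starting from the root $\emptyset$ of $T$ paired with $\tilde T$.
Unpaired children, unpaired pieces and inactive pairs are completed by
independent trees with the prescribed levels. Since $\tau_v$ depends only on the
two levels, an induction on the height of $T$ (which is fixed by its level) shows
that both trees have the correct law given their levels.

The choice of $\tau_v$ is the key point. By Lemma \ref{lem:rates}, it cancels the
effect of $\delta_v$ on the rate in state $1$, while by \eqref{eq:A} the other
rates are almost insensitive to $\delta_v$.

\begin{lem}\label{lem:step}
There exist $y_*$ and $C_0$ such that the following holds. Let $v$ be active and
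set, for $y\ge y_v$:
\[
D_v(y)=|\delta_v|e^{\theta(y-y_v)}+C_0e^{\theta y}(e^{\theta y}-e^{\theta y_v}).
\]
For every $\bar y\in[y_v,y_*]$ such that $D_v(\bar y)\le1$, we have:
\begin{enumerate}
\item Every child $c$ of $v$ with $y_c\le\bar y$ is paired, and
$|\delta_c|\le D_v(y_c)+C_0e^{y_v}\ind_{\{c\text{ light}\}}$.
\item Every piece which is not paired with such a child has a level with
coordinate at least $\bar y-2$.
\end{enumerate}
Moreover $z_v-z_c$ is bounded below by a positive constant for every child $c$.
\end{lem}

\begin{proof}
Notice that $D_v(y_v)=|\delta_v|$ and $D_v'=\theta D_v+C_0\theta e^{\gamma y}$.
Let $y_1$ and $y_1+\delta_1$ be the coordinates of the first child and of the
first piece. By \eqref{eq:kar} and \eqref{eq:r}, we have:
\[
y_1-y_v=e^{y_v}A_0(y_v)(1+O(e^{\gamma y_v})),
\]
which gives the last assertion. In the coordinate $y$, the equation
$\tilde w'=\phi(\tilde w)$ reads $y'=e^yA_0(y)$. Thanks to the choice of
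$\tau_v$, we get:
\[
(y_1+\delta_1)-(y_v+\delta_v)=e^{y_v}A_0(y_v+\delta_v)(1+O(e^{y_v})).
\]
By \eqref{eq:A}, for $|y_*|$ and $C_0$ large enough:
\begin{equation}\label{eq:first}
|\delta_1-\delta_v|\le(\theta|\delta_v|+Ce^{\gamma y_v})(y_1-y_v)
\le D_v(y_1)-|\delta_v| .
\end{equation}
If $y_1>\bar y$, then (1) is empty and all the pieces have coordinate at least
$y_v-1\ge\bar y-2$. So we assume that $y_1\le\bar y$.

Define a continuous function $\delta$ by $\delta(y_1)=\delta_1$ and:
\[
1+\delta'(y)=\frac{a_i(y)}{\tilde a_i(y+\delta(y))},
\]
where $i$ is the state at $y$ of the process of the children. By construction,
this process jumps at $y$ exactly when the process of the pieces jumps at
$y+\delta(y)$. As long as $y\le\bar y$ and $|\delta(y)|\le2$, Lemma
\ref{lem:rates} applies. In state $1$, it gives:
\[
\delta'=e^{-(\delta-\delta_v)}-1+O(e^{\gamma y}).
\]
Since $e^{-x}-1$ and $x$ have opposite signs, the derivative of
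$|\delta-\delta_v|$ is at most $Ce^{\gamma y}$. With \eqref{eq:first}, we get
$|\delta|\le D_v$ until the first jump. In a state $i\ge2$, \eqref{eq:A} gives:
\[
|\delta'|=\Big|\frac{A_i(y)}{A_i(y+\delta)}(1+O(e^{\gamma y}))-1\Big|
\le\theta|\delta|+Ce^{\gamma y},
\]
so the inequality $|\delta|\le D_v$ persists. As $D_v\le1$ on $[y_1,\bar y]$, it
holds on this whole interval.

This proves (1) for the shifted levels, without the last term. It also shows that
the remaining pieces have shifted coordinate at least
$\bar y+\delta(\bar y)\ge\bar y-1$. We return to the true levels with
\eqref{eq:shift}, which changes these bounds by $O(e^{y_v})$.
\end{proof}

Let $N$ be the largest number of light vertices on the ancestral line of a vertex
$v$ with $y_v\le y_*$.

\begin{prop}\label{prop:path}
Assume that the root is active, with level $w_\emptyset$. Then a.s.:
\begin{equation}\label{eq:path}
\dgh(T,\tilde T)\le
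C\big(1+N+|\delta_\emptyset|z_\emptyset+\epsilon(z_\emptyset)\big).
\end{equation}
Moreover $\P(N\ge n\,|\,w_\emptyset)\le w_\emptyset^{-3}2^{-n}$.
\end{prop}

\begin{proof}
Let $\bar z=e^{-\bar y}=C_1(1+N+|\delta_\emptyset|z_\emptyset)$, with $C_1$ large.
If $z_\emptyset<\bar z$, both trees have height $O(\bar z)$ and we use
\eqref{eq:H}. Otherwise, let $V$ be the set of vertices with $z_v\ge\bar z$. It
contains the ancestors of its elements.

Let $v\in V$ and assume that its strict ancestors $u$ are active and satisfy
$D_u(\bar y)\le1$. Multiply (1) of Lemma \ref{lem:step} by $e^{-\theta y_c}$ and
sum along the ancestral line of $v$. For $z=e^{-y}\le z_v$, we get:
\begin{equation}\label{eq:D}
D_v(y)\le|\delta_\emptyset|\Big(\frac{z_\emptyset}z\Big)^\theta+C_0z^{-\gamma}
+C_0z^{-\theta}\sum_u z_u^{\theta-1},
\end{equation}
where $u$ runs over the parents of the light vertices of this line. At
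$z=\bar z$, the right-hand side is at most
$C_1^{-\theta}+C_0C_1^{-\gamma}+C_0/C_1\le1$. So $v$ is active and
$D_v(\bar y)\le1$. By induction, this holds for every $v\in V$, and \eqref{eq:D}
bounds $|\delta_v|=D_v(y_v)$.

Along an ancestral line in $V$, the coordinate $z$ decreases by at least a
positive constant at each step. The sum of $z_v^{-\gamma}$ over the line is thus
$O(\epsilon(z_\emptyset))$, and the sum of $z_v^{-\theta}$ over its part above a
vertex $u$ is $O(z_u^{1-\theta})$. We deduce that on every such line:
\[
\sum_v|\tau_v-1|\le C\sum_v|\delta_v|\le
C\big(|\delta_\emptyset|z_\emptyset+\epsilon(z_\emptyset)+N\big).
\]

For $v\in V$, let $P_v$ be the root of the sub-tree paired with $v$. If $c\in V$
is the first child of $v$, then $P_c$ is at distance $\tau_v$ above $P_v$. If $c$
is light, then $P_c$ lies on the removed segment, whose length is at most $e$.
Distinct children are paired with distinct pieces. Therefore
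$|d(P_u,P_v)-d(u,v)|$ is bounded by the right-hand side of \eqref{eq:path} for
all $u,v\in V$. Every point of $T$ is within $O(\bar z)$ of $V$. By (2) of Lemma
\ref{lem:step}, every point of $\tilde T$ is within $O(\bar z)$ of some $P_v$.
This proves \eqref{eq:path}.

Now give to each vertex with $y_v\le y_*$ the weight $w_v^{-3}2^{n_v}$, where
$w_v$ is its level and $n_v$ is the number of light vertices on its ancestral
line. The other vertices have weight $0$. Let $w_1=G^{-1}(w_v)$ and
$x=1-w_v/w_1$. The levels of the light children of $v$ have mean density
$(f''/f')(1-w_1)$ on $(w_1,1)$. By Assumption 2, \eqref{eq:kar} and \eqref{eq:r},
we have $w_1(f''/f')(1-w_1)\sim\alpha(\alpha-1)x$, and $\alpha(\alpha-1)<2$. For
$|y_*|$ large, the expected total weight of the children of $v$ is thus at most:
\[
2^{n_v}w_1^{-3}\Big(1+w_1\frac{f''}{f'}(1-w_1)\Big)\le
2^{n_v}w_v^{-3}(1-x)^3(1+2x)\le2^{n_v}w_v^{-3}.
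\]
The total weights of the successive generations form a non-negative
supermartingale. It starts from $w_\emptyset^{-3}$ and reaches $2^n$ if $N\ge n$.
The maximal inequality ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:comp}}\label{sec:proof-comp}

Let $U$ be uniform on $(0,1)$. Start the coupling from the levels $Uv_h$ and
$U\tilde v(h-h_0)$. The two trees are then distributed as $T_h$ and
$\tilde T_{h-h_0}$. We have $t(v_h)=h+S(h)$ and $t(\tilde v(h-h_0))=h-h_0$. By
\eqref{eq:kar} and \eqref{eq:vk}, the logarithm of the ratio of the two levels is
$O(\epsilon(h)/h)$. So is $\delta_\emptyset$, uniformly in $U$. In particular the
root is active for large $h$.

As $\alpha-1<1$, Karamata's theorem gives
$\E[z_\emptyset]=\E[1/\phi'(Uv_h)]=O(h)$. By concavity,
$\E[\epsilon(z_\emptyset)]=O(\epsilon(h))$. Finally, we have:
\[
\E[N]\le2+3\,\E[\log_2(1/(Uv_h))]=O(\log h)=O(\epsilon(h)).
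\]
We conclude by taking expectations in \eqref{eq:path}. \qed

\section{Application to rates of convergence}\label{sec:appli}

\subsection{A lower bound}

\begin{prop}\label{prop:low}
Under Assumptions 1 and 2, suppose that $S(k)/\epsilon(k)$ has a non-zero limit.
Then, for fixed $h_0\ge0$, the quantity
$|\E[H(T_h)]-\E[H(\tilde T_{h-h_0})]|$ is of order $\epsilon(h)$.
\end{prop}

\begin{proof}
Let $M(t)=\E[H(\tilde T_t)]=t+\int_t^\infty\tilde v(s)\,ds/\tilde v(t)$. The
function $\tilde v$ is regularly varying with index $-1/(\alpha-1)$, and:
\[
M'(t)=\frac{\phi(\tilde v(t))}{\tilde v(t)^2}\int_t^\infty\tilde v(s)\,ds
\longrightarrow\frac1{2-\alpha}.
\]
Write $H=H(T_h)$ and let $Uv_h$ be the level of the root. Since
$v_{H+1}<Uv_h<v_H$, we have $t(Uv_h)=H+S(H)+O(1)$. As
$v_h=\tilde v(h+S(h))$, taking expectations gives:
\[
\E[H]=M(h+S(h))-\E[S(H)]+O(1).
\]
The ratio $H/h\ge1$ converges to $U^{1-\alpha}$ and is bounded in $L^1$. We also
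have $|S(H)/S(h)|\le C(H/h)^{1-\gamma/2}$. Hence $\E[S(H)]/S(h)$ converges to
$\E[U^{-(\alpha-1)(1-\gamma)}]$, and:
\[
\frac{\E[H]-M(h-h_0)}{S(h)}\longrightarrow
\frac1{2-\alpha}-\frac1{1-(\alpha-1)(1-\gamma)}>0 .\qedhere
\]
\end{proof}

\subsection{Regularly varying offspring distributions}

\begin{theo}\label{theo:RV}
Let $\mu$ be critical with $\mu(k)\sim L(k)k^{-1-\alpha}$, where
$\alpha\in(1,2)$ and $L$ is slowly varying. Let $\ct_h$ have law
$\N^{\psi_\mu}[\,\cdot\,|H>h]$. Then $\cw(T_h,\ct_h)\asymp\log h$ as
$h\to\infty$.
\end{theo}

\begin{proof}
Take $q_k=\mu(k)$ for $k\ne1$. Assumptions 1 and 2 hold with $\gamma=1$, and
$r=1$. So $\cw(T_h,\tilde T_h)=O(\log h)$ by Theorem \ref{theo:comp}. Let
$\bar\ct_h$ have law $\bar\P^{\psi_\mu}(\,\cdot\,|H>h)$. Corollary \ref{cor:quot}
with $A=\{H>h\}$ gives $\cw(\tilde T_h,\bar\ct_h)=O(\log h)$, and the heights of
these two trees have the same law.

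We now check that $\cw(\bar\ct_h,\ct_h)=O(1)$. Given the initial mass of the
forest, the values of $b(H)$ over its trees form a Poisson process on
$(0,\infty)$ whose rate is this mass. Under $\bar\P^{\psi_\mu}$, the smallest
value thus has density $(1+\lambda)^{-2}$. In particular $\tilde v=b/(1+b)$, so
that $b$ is regularly varying with index $-1/(\alpha-1)<-1$.

Given the highest tree, the initial mass has mean at most $2$. So another tree
exceeds height $t$ with probability at most $2b(t)$. Removing all the other trees
therefore costs at most $\int_0^\infty\min(1,2b(t))\,dt<\infty$ in expectation.
The law of the highest tree of $\bar\ct_h$ has density
$(1+b(h))/(1+b(H))^2=1+O(b(h))$ with respect to the law of $\ct_h$. By
\eqref{eq:H}, a maximal coupling of these two laws costs
$O(b(h)\E[H(\ct_h)])=O(hb(h))=o(1)$.

This gives the upper bound, and also
$\E[H(\ct_h)]=\E[H(\tilde T_h)]+O(1)$. By \eqref{eq:S} and \eqref{eq:vk}, we have
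$S(k)\sim\frac{\alpha}{2(\alpha-1)}\log k$. The lower bound follows from
Proposition \ref{prop:low} and \eqref{eq:H}.
\end{proof}

\subsection{Convergence to the stable tree}

Let $\mu$ be critical, with:
\begin{equation}\label{eq:power}
\mu(k)=Ak^{-1-\alpha}+O(k^{-2-\alpha}),\qquad A>0,\quad\alpha\in(1,2).
\end{equation}
Set $c=A\,\Gamma(-\alpha)$. The function $\phi(w)=cw^\alpha$ corresponds to the
rates $q_0=c$ and $q_k=A\,\Gamma(k-\alpha)/k!$ for $k\ge2$. We have
$\mu(k)-q_k=O(k^{-2-\alpha})$. With
$\kappa=\sum_{k\ge2}\binom k2(\mu(k)-q_k)$, this gives:
\begin{equation}\label{eq:kappa}
\begin{split}
f''(1-w)&=F''(1-w)+2\kappa+O(w^{\alpha-1}),\\
f(1-w)&=1-w+cw^\alpha+\kappa w^2+O(w^{\alpha+1}).
\end{split}
\end{equation}
Let $\ct_h$ now have law $\N^\psi[\,\cdot\,|H>h]$ with
$\psi(\lambda)=c\lambda^\alpha$. By scaling, $h^{-1}\ct_h$ is distributed as
$\ct_1$.

\begin{theo}\label{theo:stable}
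Let $\mu$ be critical and satisfy \eqref{eq:power}. As $h\to\infty$:
\begin{enumerate}
\item If $\alpha\le3/2$ or $\kappa=0$, then
$\cw(h^{-1}T_h,\ct_1)=O(h^{-1}\log h)$. This is the exact order, except possibly
when $\alpha=3/2$ and $\kappa=-3c^2/4$.
\item If $\alpha>3/2$ and $\kappa\ne0$, then
$\cw(h^{-1}T_h,\ct_1)\asymp h^{-(2-\alpha)/(\alpha-1)}$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $h_0$ be such that $b(h_0)=1$. By Proposition \ref{prop:erase}, erasing a
length $h_0$ from $\ct_h$ gives $\tilde T_{h-h_0}$, for the rates $q$ above. So
$\cw(\ct_h,\tilde T_{h-h_0})\le h_0$.

Assumption 1 holds. We check Assumption 2 with $\gamma=1$ in case (1) and
$\gamma=(2-\alpha)/(\alpha-1)$ in case (2). Recall that
$\phi'(w)=c\alpha w^{\alpha-1}$. For $i=2$, the relative error is
$O(|\kappa|w^{2-\alpha}+w)$ by \eqref{eq:kappa}, which is
$O(\phi'(w)^\gamma)$. For $i\ge3$, we use $|\mu(k)-q_k|\le Cq_k/k$. With $J$ as
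in the proof of Lemma \ref{lem:RV}, the relative error is at most a constant
times:
\[
\E\Big[\frac1{i+J}\Big]\le\E\Big[\frac1{J+i-\alpha-1}\Big]
=\frac{w}{i-\alpha-1}\le\frac w{2-\alpha}.
\]
Theorem \ref{theo:comp} now gives $\cw(T_h,\ct_h)=O(\epsilon(h))$. After division
by $h$, these are the upper bounds.

By \eqref{eq:S}, \eqref{eq:vk} and \eqref{eq:kappa}, we have:
\[
S(k+1)-S(k)=\frac\kappa c\,v_k^{2-\alpha}
+\Big(\frac{c\alpha}2+o(1)\Big)v_k^{\alpha-1},\qquad
v_k^{\alpha-1}\sim\frac1{c(\alpha-1)k}.
\]
The first term dominates in case (2). The second one dominates if $\alpha<3/2$ or
$\kappa=0$. If $\alpha=3/2$, they have the same order and cancel only when
$\kappa=-3c^2/4$. Outside this case, $S(k)/\epsilon(k)$ has a non-zero limit, and
the lower bounds follow from Proposition \ref{prop:low} and \eqref{eq:H}.
\end{proof}

\begin{rem}
In case (2), the tree $T_h$ is at distance of order
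$h^{(2\alpha-3)/(\alpha-1)}$ from its scaling limit, whereas by Theorem
\ref{theo:RV} it is at distance of order $\log h$ from the $\psi_\mu$-L\'evy
tree. The latter is thus a much better approximation than the stable tree.
\end{rem}

\end{document}
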